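\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,cite}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diw}{div}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

\title{The classical obstacle problem with coefficients of Dini mean oscillation:\\ sharp regularity of the free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

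\begin{abstract}
We prove quasi-monotonicity formulae for the classical obstacle problem with coefficients of Dini mean oscillation. One of them compares the solution at two different singular points. We deduce that the regular set is a $C^1$ hypersurface and that every singular stratum is locally contained in a $C^1$ manifold, all with the same explicit modulus of continuity. For $C^{0,\alpha}$ coefficients these manifolds are $C^{1,\alpha}$. Both the Dini condition and the exponent are sharp. For the Laplacian, we improve the known $C^{1,\log^\eps}$ regularity of the lower strata to $C^{1,1}$. We also find the sharp logarithmic rate of convergence to the blow-up on each lower stratum.
\end{abstract}

\section{Introduction}

The obstacle problem describes an elastic membrane constrained to stay above a given body. For the Dirichlet energy, Caffarelli \cite{Caf77,Caf98} showed that the boundary of the contact region consists of a smooth hypersurface and of a singular set, whose strata lie in $C^1$ manifolds. Weiss \cite{Weiss} and Monneau \cite{Mon03} gave a different approach through monotonicity formulae. We refer to \cite{PSU} for an account of the theory.

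For variable coefficients, after subtracting the obstacle, one minimizes
\[
 \mathcal E(v):=\int_\Omega\big(\langle\A(x)\nabla v,\nabla v\rangle+2f(x)v\big)\,dx
\]
among nonnegative functions with given boundary values, in a bounded open set $\Omega\subset\R^n$, $n\ge2$. Geraci \cite{Ger} extended Caffarelli's theorem to matrices $\A$ in suitable spaces $W^{1+s,p}$ and to functions $f$ satisfying a Dini condition with a logarithmic weight. He left open how far the regularity of $\A$ can be lowered. We answer this question, and we determine the regularity that each part of the free boundary inherits from the coefficients (Theorem \ref{t:main}). The result on the singular set is new for the Laplacian as well.

All statements are local, so we take $\A$ and $f$ defined on $\R^n$. We write $(g)_{x,r}$ for the mean of $g$ on $B_r(x)$ and assume:
\begin{itemize}
\item[$(H1)$] $\A$ is symmetric, $\lambda^{-1}I\le\A\le\lambda I$ and $\lambda^{-1}\le f\le\lambda$ for some $\lambda\ge1$;
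\item[$(H2)$] $\A$ and $f$ have Dini mean oscillation, that is,
\[
 \sigma(r):=\int_0^r\frac{\omega(t)}t\,dt<\infty,\qquad\text{where}\quad
 \omega(r):=\sup_x\fint_{B_r(x)}\big(|\A-(\A)_{x,r}|+|f-(f)_{x,r}|\big).
\]
\end{itemize}
Condition $(H2)$ implies continuity and is weaker than Dini continuity.

Let $u$ be the minimizer, $\Lambda_u:=\{u=0\}$ and $\Gamma_u:=\partial\Lambda_u\cap\Omega$. With the normalization of \cite{FGS}, for $x\in\Gamma_u$ we set
\[
 \LL(x):=f(x)^{-1/2}\A(x)^{1/2},\qquad u_{x,r}(y):=r^{-2}u(x+r\LL(x)y).
\]
The \emph{blow-ups} at $x$ are the locally uniform limits of $u_{x,r}$ along sequences $r\to0$. We write $x\in\Reg(u)$ if one of them is a half-space solution $h_\nu(y):=\frac12(y\cdot\nu)_+^2$, $|\nu|=1$, and $x\in\Sing(u)$ otherwise. Let $\PP$ be the set of nonnegative quadratic forms $p$ with $\Delta p=1$. Throughout the paper, $\|\cdot\|$ is the norm of $L^2(\partial B_1)$. The quantity
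\[
 W(v):=\int_{B_1}|\nabla(v-p)|^2-2\|v-p\|^2
\]
does not depend on $p\in\PP$. Up to an additive constant it is Weiss' energy $\int_{B_1}(|\nabla v|^2+2v)-2\|v\|^2$.

\begin{teo}[Weiss' and Monneau's quasi-monotonicity formulae]\label{t:WM}
Assume $(H1)$ and $(H2)$, and let $K\subset\Omega$ be compact. There are $C,r_0>0$ such that, for $0<s\le r\le r_0$,
\begin{align}
 W(u_{x,s})&\le W(u_{x,r})+C\sigma(r)&&\text{for all }x\in\Gamma_u\cap K,\label{e:Weiss}\\
 \|u_{x,s}-p\|&\le\|u_{x,r}-p\|+C\sigma(r)&&\text{for all }x\in\Sing(u)\cap K,\ p\in\PP.\label{e:Monneau}
\end{align}
\end{teo}

It will follow that each singular point $x$ has a unique blow-up $p_x\in\PP$. The singular strata are
\[
 S_k:=\{x\in\Sing(u):\dim\{p_x=0\}=k\},\qquad k=0,\dots,n-1.
\]
On the lower strata, the polynomial in Monneau's formula can be replaced by the solution itself, centred at another point.

\begin{teo}[Two-point quasi-monotonicity formula]\label{t:two}
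Assume $(H1)$ and $(H2)$, and let $E\subset\Sing(u)\setminus S_{n-1}$ be compact. There are $C,r_0>0$ such that, for $x,x'\in E$, $|e|=1$ and $0<s\le r\le r_0$,
\begin{align}
 \|u_{x,s}-u_{x',s}\|_{L^2(B_1)}&\le C\big(\|u_{x,r}-u_{x',r}\|_{L^2(B_1)}+\sigma(r)\big),\label{e:two}\\
 \|\partial_eu_{x,s}\|_{L^2(B_1)}&\le C\big(\|\partial_eu_{x,r}\|_{L^2(B_1)}+\sigma(r)\big).\label{e:der}
\end{align}
\end{teo}

Formulae of Weiss and Monneau type were proved for Lipschitz matrices by Focardi, Gelli and Spadaro \cite{FGS}, for fractional Sobolev matrices in \cite{Ger}, and for $\A\in W^{1,p}$, $p>n$, by Focardi, Geraci and Spadaro \cite{FGerS}. Andreucci and Focardi \cite{AF} obtained Weiss' formula for Dini continuous coefficients and Monneau's formula for double-Dini continuous ones. Those formulae are differential inequalities. Ours compare two scales, and \eqref{e:Monneau} needs only one Dini integral.

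Our main result is the following. A nondecreasing function $\rho:(0,\infty)\to(0,\infty)$ is an \emph{admissible modulus} if
\[
 \rho(0^+)=0,\qquad\rho\ge\sigma\ \text{ on }(0,1],\qquad r^{-\beta}\rho(r)\text{ is nonincreasing for some }\beta\in(0,1).
\]
For instance, $\rho(r)=r^\beta+\sup_{0<s\le1}\min\{1,(r/s)^\beta\}\,\sigma(s)$ is always admissible.

\begin{teo}\label{t:main}
Assume $(H1)$ and $(H2)$, and let $\rho$ be an admissible modulus. Then the blow-up is unique at every point of $\Gamma_u$, and:
\begin{itemize}
\item[(i)] $\Reg(u)$ is relatively open in $\Gamma_u$ and is locally a $C^{1,\rho}$ hypersurface.
\item[(ii)] For $0\le k\le n-1$ and $x_0\in S_k$ there is $r>0$ such that $S_k\cap B_r(x_0)$ is contained in a $k$-dimensional $C^{1,\rho}$ manifold.
\item[(iii)] If $\A\equiv I$ and $f\equiv1$, the manifolds in \textup{(ii)} can be taken of class $C^{1,1}$, and $x\mapsto p_x$ is locally Lipschitz on $\Sing(u)\setminus S_{n-1}$.
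\end{itemize}
In particular, if $\A,f\in C^{0,\alpha}$ with $0<\alpha<1$, then the manifolds in \textup{(i)} and \textup{(ii)} are $C^{1,\alpha}$.
\end{teo}

For H\"older coefficients, \cite[Theorem 1.1]{AF} gives $C^{1,\beta}$ regularity of $\Reg(u)$ for some $\beta>0$, and $C^1$ manifolds for the singular strata. For $\A\equiv I$, Blank \cite{Bl} proved that $\Reg(u)$ is $C^1$ when $f$ is Dini continuous, and Monneau \cite{Mon09} proved uniqueness of blow-ups, with a rate at regular points, under an $L^p$-Dini condition on $f$.

For the Laplacian with $f\equiv1$, Colombo, Spolaor and Velichkov \cite{CSV} covered the strata by $C^{1,\log^\eps}$ manifolds. Figalli and Serra \cite{FiSe} obtained $C^{1,1}$ manifolds after removing a set of \emph{anomalous} points. By a theorem of Franceschini and Savin \cite{FrSa} there are no anomalous points in $S_{n-1}$, so (iii) is known for $k=n-1$. In the lower strata anomalous points do occur \cite{FiSe}, and to our knowledge $C^{1,\log^\eps}$ was the best regularity known for the whole stratum. See also Savin and Yu \cite{SY} for fully nonlinear operators.

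In these works the regularity of $S_k$ is deduced from the rate at which $u_{x,r}$ tends to $p_x$. The next theorem identifies that rate, and shows why Theorem \ref{t:main} needs a different argument. Set
\[
 \gamma_{k,c}(r):=\begin{cases}c^{-1}|\log r|^{-\frac2{n-k-2}}&\text{if }1\le k\le n-3,\\[2pt] \exp\big(-c\,|\log r|^{1/2}\big)&\text{if }k=n-2.\end{cases}
\]

\begin{teo}\label{t:rate}
Assume $(H1)$ and $(H2)$, and let $1\le k\le n-2$.
\begin{itemize}
\item[(i)] For every compact $K\subset\Omega$ there are $c,C,r_0>0$ such that
\[
 \|u_{x,r}-p_x\|_{L^\infty(B_2)}\le\gamma_{k,c}(r)+C\sigma(\sqrt r)\qquad\text{for all }x\in S_k\cap K,\ r\le r_0.
\]
\item[(ii)] Let $\A\equiv I$, $f\equiv1$ and $x\in S_k$. Then either $\|u_{x,r}-p_x\|=O(r)$, or there is $C>0$ such that $\|u_{x,r}-p_x\|\ge\gamma_{k,C}(r)$ for all small $r$. The second case occurs for every such $n$ and $k$.
\end{itemize}
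\end{teo}

An upper bound $|\log r|^{-\eps}$ with a dimensional exponent was proved for the Laplacian in \cite{CSV}. Examples with convergence slower than any power were given in \cite{FiSe}.

We now discuss hypothesis $(H2)$. Blank \cite{Bl} showed that the Dini condition on $f$ cannot be dropped, and Blank and Hao \cite{BH2} gave a counterexample with $\A\in VMO$. In Proposition \ref{p:twist} we take $f\equiv1$ and show that, for every concave modulus of continuity of $\A$ which is not Dini, uniqueness of blow-ups and $C^1$ regularity can fail on $\Reg(u)$ and on each stratum of positive dimension. The same examples show that the class $C^{1,\alpha}$ is optimal for $C^{0,\alpha}$ coefficients. In the Sobolev scale, $(H2)$ holds if $\A,f\in W^{s,p}$ with $sp>n$. It also holds if $\nabla\A$ and $\nabla f$ belong to the Lorentz space $L^{n,1}$, since Poincar\'e's inequality gives $\omega(r)\le Cr(|\nabla\A|+|\nabla f|)^{**}(r^n)$. The conclusions can fail for continuous $\A\in W^{n/p,p}$, $1<p<\infty$, and for $\nabla\A\in L^{n,q}$, $q>1$ (Remark \ref{r:sob}). We do not claim that the class $C^{1,1}$ in (iii) is optimal.

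Section \ref{s:prel} collects known results. In Section \ref{s:comp} we approximate $u$ at each scale by a solution for the Laplacian, with summable errors. Section \ref{s:class} treats regular points and classifies blow-ups. Theorems \ref{t:WM} and \ref{t:two} are proved in Sections \ref{s:WM} and \ref{s:two}, and the rates at singular points in Section \ref{s:rate}. Section \ref{s:reg} contains the proof of Theorem \ref{t:main} and the counterexamples.

\section{Preliminaries}\label{s:prel}

From now on $(H1)$ and $(H2)$ hold, $K\subset\Omega$ is compact, and $\rho$ is an admissible modulus with exponent $\beta$. The positive constants $c,C,r_0$ may change from line to line. They may depend on $u$, on the coefficients, on $\rho$ and on the compact set under consideration, but not on base points or radii. We put
\[
 T_tv(y):=t^{-2}v(ty),\qquad T:=T_{1/4}.
\]

\subsection{The coefficients and the minimizer}
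A covering argument gives $c\,\omega(r)\le\omega(t)\le C\omega(r)$ for $r\le t\le2r$. Hence $\omega\le C\sigma$ and $\sigma(2r)\le C\sigma(r)$. Summing over dyadic scales, we get
\begin{equation}\label{e:coef}
 |\A(x')-(\A)_{x,r}|+|f(x')-(f)_{x,r}|\le C\sigma(r)\qquad\text{if }|x-x'|\le r.
\end{equation}
The minimizer solves $\diw(\A\nabla u)=f\chi_{\{u>0\}}$, see \cite[Section 2]{AF}. It is of class $C^1$, and
\begin{equation}\label{e:growth}
 cr^2\le\sup_{B_r(x)}u\le Cr^2,\qquad\sup_{B_r(x)}|\nabla u|\le Cr\qquad\text{for }x\in\Gamma_u\cap K,\ r\le r_0.
\end{equation}
The bounds on $u$ are \cite[Theorems 3.1 and 3.9]{BH}. The statements on $\nabla u$ follow from the interior $C^1$ estimate of Dong and Kim \cite{DK}, applied to the rescalings of $u$.

\subsection{Model solutions}
A \emph{model solution} is a function $v\ge0$ with $\Delta v=\chi_{\{v>0\}}$. We use the following classical facts \cite{Caf98,Weiss,PSU}.

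\begin{itemize}
\item[(a)] Model solutions are $C^{1,1}_{\rm loc}$ and are stable under uniform convergence. They are nondegenerate: $\sup_{B_r(y)}v\ge r^2/(2n)$ if $y\in\overline{\{v>0\}}$ and $B_r(y)$ lies in the domain.
\item[(b)] A model solution in $\R^n$ with $0\in\Gamma_v$ and $v\le C|y|^2$ is convex. So either $|\Lambda_v|=0$ and $v\in\PP$, or $\Lambda_v$ has positive density at $0$ and $T_tv$ tends to some $h_\nu$ as $t\to0$.
\item[(c)] With $\zeta:=y\cdot\nabla v-2v$, one has $t\frac d{dt}T_tv=T_t\zeta$ and $t\frac d{dt}W(T_tv)=2\|T_t\zeta\|^2$.
\end{itemize}
If $z$ is the difference of two model solutions, then $z\Delta z\ge0$. Therefore
\begin{equation}\label{e:sub}
 |z|\text{ is subharmonic}\qquad\text{and}\qquad\Delta(z^2)\ge2|\nabla z|^2.
\end{equation}
Taking limits of difference quotients, we see that \eqref{e:sub} also holds for $z=\partial_ev$ and $z=\zeta$. In all these cases, for $r<R$,
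\begin{equation}\label{e:cacc}
 \|z\|_{L^\infty(B_r)}+\|z\|_{H^1(B_r)}\le C_{r,R}\|z\|_{L^1(B_R)}\le C'_{r,R}\|z\|_{L^2(\partial B_R)}.
\end{equation}

Let $\pi_d$ be the projection of $L^2(\partial B_1)$ onto the spherical harmonics of degree $d$, and let
\[
 b(z):=\min\big\{\|\nabla(z-h)\|_{L^2(B_1)}:h\text{ harmonic in }B_1\big\}.
\]
The minimum is attained by the harmonic extension of $z|_{\partial B_1}$. Suppose that $z$ is Lipschitz and satisfies \eqref{e:sub}, and put $z^t(y):=t^{-m}z(ty)$ with $m\in\{1,2\}$. Then $\int_{\partial B_t}z\,\partial_\nu z\ge\int_{B_t}|\nabla z|^2$ for a.e.\ $t$, so
\begin{equation}\label{e:H}
 \frac t2\frac d{dt}\|z^t\|^2\ge\int_{B_1}|\nabla z^t|^2-m\|z^t\|^2=b(z^t)^2+\sum_{d\ge0}(d-m)\|\pi_dz^t\|^2.
\end{equation}
Finally, let $p\in\PP$ and let $\phi$ be a homogeneous harmonic polynomial of degree $d$. Green's formula gives
\begin{equation}\label{e:green}
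 \int_{\partial B_1}\phi\,\big(\zeta+(2-d)(v-p)\big)=-\int_{\Lambda_v\cap B_1}\phi.
\end{equation}

\subsection{The thin obstacle problem}
\begin{prop}[\cite{GP,FrSa}]\label{p:thin}
Let $w$ be a local minimizer of the Dirichlet energy in $B_2$ under the constraint $w\ge0$ on $\{y_n=0\}$. Suppose that $|w|\le1$ and $w=O(|y|^2)$. Then, as $t\to0$, $T_tw$ converges locally uniformly to a harmonic quadratic form $q$ with $q\ge0$ on $\{y_n=0\}$. If $q=0$, then $|w(y)|\le C(n)|y|^3$ in $B_1$.
\end{prop}
Indeed, the part of $w$ which is odd in $y_n$ is harmonic. The even part, if nonzero, has Almgren frequency at least $2$ at the origin. If the frequency is $2$, its quadratic blow-up is a unique and nonzero harmonic polynomial \cite{GP}. Otherwise the frequency is at least $3$, because no homogeneous solution has degree in $(2,3)$ \cite[Theorem 1]{FrSa}. Almgren's formula then gives the cubic bound.

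\section{Comparison with model solutions}\label{s:comp}

\begin{prop}\label{p:comp}
For $x\in\Gamma_u\cap K$ and $r\le r_0$ there is a model solution $v^{x,r}$ in $B_2$ such that
\begin{equation}\label{e:approx}
 \|u_{x,r}-v^{x,r}\|_{L^\infty(B_2)}+\|u_{x,r}-v^{x,r}\|_{H^1(B_1)}\le C\sigma(r).
\end{equation}
Moreover, let $\theta\in(0,\frac14]$, $r_j:=\theta^jr$, $v_j:=v^{x,r_j}$ and $\eps_j:=\|v_{j+1}-T_\theta v_j\|_{L^\infty(B_2)}$. Then
\begin{equation}\label{e:chain}
 \sum_{i\ge j}\eps_i\le C_\theta\,\sigma(r_j)\qquad\text{for all }j\ge0.
\end{equation}
\end{prop}
We call $(v_j)$ the \emph{chain} at $x$ starting from $r$. Unless otherwise stated, $\theta=\frac14$.

\begin{proof}
To obtain summable errors we freeze the coefficients at their means. Put $\LL_r:=(f)_{x,r}^{-1/2}(\A)_{x,r}^{1/2}$ and $\tilde u_r(y):=r^{-2}u(x+r\LL_ry)$. Then $\diw(\CC\nabla\tilde u_r)=g\chi_{\{\tilde u_r>0\}}$, where
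\[
 \CC(y):=(\A)_{x,r}^{-1/2}\A(x+r\LL_ry)(\A)_{x,r}^{-1/2},\qquad g(y):=\frac{f(x+r\LL_ry)}{(f)_{x,r}}.
\]
Let $h$ be the Newtonian potential with
\[
 \Delta h=(g-1)\chi_{\{\tilde u_r>0\}\cap B_2}+\diw\big(\chi_{B_2}(I-\CC)\nabla\tilde u_r\big).
\]
It is continuous, and $\Delta(\tilde u_r-h)=\chi_{\{\tilde u_r>0\}}$ in $B_2$. Put $D:=|\CC-I|+|g-1|$ and $\bar\omega(r):=\frac1r\int_0^r\omega$. By \eqref{e:growth}, for $y\in\overline B_2$,
\[
 |h(y)|\le C\int_{B_2}\frac{D(y')\,dy'}{|y-y'|^{n-1}}\le C\sum_{i\ge0}2^{-i}\fint_{B_{2^{2-i}}(y)}D\le C\sum_{i\ge0}2^{-i}\sum_{l=0}^i\omega(2^{-l}r)\le C\bar\omega(r).
\]
Let $v=v^{x,r}$ be the model solution in $B_2$ equal to $\tilde u_r$ on $\partial B_2$. Set $\delta:=\sup_{B_2}|h|$ and $z:=\tilde u_r-h-v$. On $\{z>\delta\}$ we have $\tilde u_r>0$, hence $\Delta z\ge0$. On $\{z<-\delta\}$ we have $v>0$, hence $\Delta z\le0$. Since $|z|\le\delta$ on $\partial B_2$, both sets are empty. Thus
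\[
 \|\tilde u_r-v^{x,r}\|_{L^\infty(B_2)}\le C\bar\omega(r)\le C\sigma(r).
\]
We have $|\LL_{\theta r}-\LL_r|\le C_\theta\,\omega(r)\le C_\theta\,\bar\omega(r)$. So the gradient bound in \eqref{e:growth} gives $\eps_j\le C_\theta\,\bar\omega(r_j)$, and \eqref{e:chain} follows from $\sum_{i:\,r_i\ge t}r_i^{-1}\le2/t$. In the same way, $|\LL(x)-\LL_r|\le C\sigma(r)$ gives the $L^\infty$ bound in \eqref{e:approx}.

By \eqref{e:coef} and \eqref{e:growth}, in $B_2$ we have
\[
 \Delta(u_{x,r}-v)=\big(\chi_{\{u_{x,r}>0\}}-\chi_{\{v>0\}}\big)+F_0+\diw F,\qquad|F_0|+|F|\le C\sigma(r).
\]
The first term has the sign of $u_{x,r}-v$, so Caccioppoli's inequality gives the $H^1$ bound.
\end{proof}

Combining \eqref{e:approx} with \eqref{e:cacc}, we obtain
\begin{equation}\label{e:sup}
 \|u_{x,r/4}-p\|_{L^\infty(B_2)}\le C\big(\|u_{x,r}-p\|+\sigma(r)\big)\qquad\text{for all }p\in\PP.
\end{equation}

\section{The blow-up method: Regular points and classification}\label{s:class}

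At regular points we prove a decay estimate by compactness, in the spirit of \cite{Mon09}. The origin need not lie on the free boundary of $v^{x,r}$, so we allow translations. Set $h_{\nu,a}(y):=\frac12(y\cdot\nu-a)_+^2$.

\begin{lem}\label{l:flat}
There are $\theta\in(0,\frac14]$, $\delta\in(0,1)$ and $C$, depending only on $n$ and $\beta$, with the following property. Let $v$ be a model solution in $B_2$, let $|a|\le\delta$, and suppose $d:=\|v-h_{\nu,a}\|_{L^\infty(B_2)}\le\delta$. Then there are a unit vector $\nu'$ and $a'\in\R$ with
\[
 |\nu'-\nu|+|a'-a|\le Cd,\qquad\|T_\theta v-h_{\nu',a'/\theta}\|_{L^\infty(B_2)}\le\tfrac12\theta^\beta d.
\]
\end{lem}
\begin{proof}
Take $\nu=e_n$ and sequences $v^i$, $a_i\to0$, $0<d_i\to0$. It suffices to prove the conclusion along a subsequence, with $\theta$ and $C$ depending only on $n$ and $\beta$.

Let $w_i:=(v^i-h_{e_n,a_i})/d_i$. By nondegeneracy there are $t_i\to0$ such that, in $B_{3/2}$, $w_i$ vanishes for $y_n\le-t_i$ and is harmonic for $y_n>t_i$. Since $|w_i|\le1$ is subharmonic, a barrier gives $|w_i|\le C(y_n+t_i)_+$ in $B_1$. So a subsequence converges uniformly in $B_1$ to a function $w$ which vanishes for $y_n\le0$ and is harmonic for $y_n>0$. By odd reflection,
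\[
 |w(y)-(y_n)_+(\mu+\tau\cdot y)|\le C|y|^3,\qquad\text{with }\tau\perp e_n,\quad|\mu|+|\tau|\le C.
\]
Put $\nu':=(e_n+d_i\tau)/|e_n+d_i\tau|$ and $a':=a_i-d_i\mu$. Then
\[
 h_{\nu',a'}=h_{e_n,a_i}+d_i(y_n-a_i)_+(\mu+\tau\cdot y)+O(d_i^2).
\]
Hence $\|T_\theta v^i-h_{\nu',a'/\theta}\|_{L^\infty(B_2)}\le(C\theta+o(1))d_i$. We choose $\theta$ with $C\theta\le\frac14\theta^\beta$.
\end{proof}

\begin{prop}\label{p:regular}
There are $\delta_0,r_0>0$ with the following property. Let $x\in\Gamma_u\cap K$ and $r\le r_0$, and suppose $\|u_{x,r}-h_\nu\|_{L^\infty(B_2)}<\delta_0$ for some $\nu$. Then there is a unit vector $\nu_x$ such that
\[
 \|u_{x,s}-h_{\nu_x}\|_{L^\infty(B_2)}\le C\rho(s)/\rho(r)\qquad\text{for all }s\le r.
\]
In particular $\Reg(u)$ is relatively open in $\Gamma_u$, and the blow-up is unique at regular points.
\end{prop}
\begin{proof}
Take the chain starting from $r$, with $\theta$ as in Lemma \ref{l:flat}. Beginning with $(\nu_0,a_0)=(\nu,0)$, we construct $\nu_j,a_j$ such that $d_j:=\|v_j-h_{\nu_j,a_j}\|_{L^\infty(B_2)}$ satisfies
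\begin{equation}\label{e:iter}
 d_{j+1}\le\tfrac12\theta^\beta d_j+\eps_j,\qquad|\nu_{j+1}-\nu_j|+|\theta a_{j+1}-a_j|\le Cd_j.
\end{equation}
Suppose that $\nu_j,a_j$ have been constructed. By the previous steps and \eqref{e:approx}, both $d_j$ and $\|u_{x,r_j}-h_{\nu_j,a_j}\|_{L^\infty(B_2)}$ are at most $\delta_0+C\sigma(r_0)$. Since $u_{x,r_j}(0)=0$ and $\sup_{B_t}u_{x,r_j}\ge ct^2$, this gives $\min\{a_j^2,1\}\le C(\delta_0+\sigma(r_0))$. For small $\delta_0$ and $r_0$ the lemma therefore applies to $v_j$, and the construction continues.

We have $\eps_j\le C\rho(r_j)$ and $\rho(r_{j+1})\ge\theta^\beta\rho(r_j)$. By induction, \eqref{e:iter} gives $d_j\le C\rho(r_j)/\rho(r)$. Summing \eqref{e:iter} and using \eqref{e:chain},
\[
 \sum_{i\ge j}d_i\le2d_j+2\sum_{i\ge j}\eps_i\le C\rho(r_j)/\rho(r).
\]
So $\nu_j$ has a limit $\nu_x$. The sequence $a_j$ is bounded and $|a_j|\le\theta|a_{j+1}|+Cd_j$. Hence $|\nu_j-\nu_x|+|a_j|\le C\sum_{i\ge j}d_i$. With \eqref{e:approx} this proves the estimate for $s=r_j$, and then for all $s$. Openness follows from the continuity of $x\mapsto u_{x,r}$.
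\end{proof}

\begin{cor}\label{c:close}
As $r\to0$, $\inf_{p\in\PP}\|u_{x,r}-p\|_{L^\infty(B_2)}\to0$ uniformly for $x\in\Sing(u)\cap K$. Every blow-up at a singular point belongs to $\PP$.
\end{cor}
\begin{proof}
Let $x_i\in\Sing(u)\cap K$ and $r_i\to0$. By \eqref{e:growth}, a subsequence of $u_{x_i,r_i}$ converges locally uniformly to some $v$ with $0\in\Gamma_v$ and $v\le C|y|^2$. By \eqref{e:approx} at the radii $Rr_i$, with $R$ arbitrary, $v$ is a model solution in $\R^n$. If $v\notin\PP$, then by (b) there is $t>0$ such that $u_{x_i,tr_i}$ satisfies the hypothesis of Proposition \ref{p:regular} for large $i$. Then $x_i$ would be regular.
\end{proof}

\section{Weiss' and Monneau's quasi-monotonicity formulae}\label{s:WM}

In the usual proof of Monneau's formula one integrates the bound $W\ge-C\sigma(r)$ against $dr/r$, which produces a double Dini integral. We avoid this by showing that negative energy grows geometrically under rescaling.

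The first lemma is related to the formula for the derivative of the quadratic projection of Andersson, Shahgholian and Weiss \cite{ASW}. For constant coefficients, Chen, Feng, Li and Wang \cite{CFLW} use such a formula to sum the density of the coincidence set over all scales.

\begin{lem}\label{l:mass}
Let $v$ be a model solution in $B_2$ and let $p\in\PP$ satisfy $\|v-p\|_{L^\infty(B_1)}\le\frac1{4(n+4)}$. Then
\[
 |\Lambda_v\cap B_{1/2}|\le C(n)\int_{B_1}\zeta\,\phi_p,\qquad\text{where}\quad\zeta=y\cdot\nabla v-2v,\quad\phi_p:=p+\frac{|y|^2-2}{2(n+4)}.
\]
\end{lem}
\begin{proof}
Let $\psi:=\frac12(1-|y|^2)_+$ and $q:=p-\frac{|y|^2}{2n}$. Since $q$ is a harmonic quadratic form, $\int q\psi=0$, and two integrations by parts give
\[
 \int_{B_1}\zeta q=\int_{B_1}q\psi\,\Delta v=-\int_{\Lambda_v}q\psi.
\]
Differentiating the identity $\int T_tv\,\Delta(\psi^2)=\int\psi^2-t^{-n}\int_{\Lambda_v}\psi^2(y/t)\,dy$ at $t=1$, we get
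\[
 \int_{B_1}\zeta\,\Delta(\psi^2)=\int_{\Lambda_v}\Big(\frac n2-\frac{n+4}2|y|^2\Big)\psi.
\]
In $B_1$ we have $\phi_p=q+\frac1{n(n+4)}\Delta(\psi^2)$. Therefore
\[
 \int_{B_1}\zeta\,\phi_p=\int_{\Lambda_v}\Big(\frac1{2(n+4)}-p\Big)\psi.
\]
The lemma follows because $p\le\frac1{4(n+4)}$ on $\Lambda_v\cap B_1$.
\end{proof}

\begin{lem}\label{l:neg}
Under the hypotheses of Lemma \ref{l:mass}, the negative part of the energy satisfies $W(v)_-\le(1-c_0)W(Tv)_-$, with $c_0=c_0(n)\in(0,1)$.
\end{lem}
\begin{proof}
By (c),
\[
 D:=W(v)-W(Tv)=2\int_{B_1\setminus B_{1/4}}|y|^{-n-4}\zeta^2.
\]
Since $|\zeta|$ is subharmonic, $\|\zeta\|_{L^1(B_1)}+\|T\zeta\|\le C\sqrt D$. By Lemma \ref{l:mass}, also $|\Lambda_{Tv}\cap B_1|\le C\sqrt D$. Applying \eqref{e:green} to $Tv$, we obtain $\|\pi_d(Tv-p)\|\le C\sqrt D$ for $d=0,1$. The equality in \eqref{e:H}, with $m=2$, now gives $-W(Tv)\le CD$ for some $C>1$. This can be rewritten as $-W(v)\le-(1-C^{-1})W(Tv)$.
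\end{proof}

\begin{proof}[Proof of Theorem \ref{t:WM}]
Let $(v_j)$ be the chain at $x\in\Gamma_u\cap K$ starting from $r$, and put $\eps:=\sum_j\eps_j\le C\sigma(r)$. Fix $p\in\PP$ and let
\[
 Y:=\sup\big\{\|T_tv_j-p\|:j\ge0,\ \tfrac14\le t\le1\big\}\le C.
\]
By \eqref{e:cacc}, $\|Tv_j-p\|_{H^1(B_1)}\le CY$ and $\|v_{j+1}-Tv_j\|_{H^1(B_1)}\le C\eps_j$. As $W(v)$ is quadratic in $v-p$,
\begin{equation}\label{e:jump}
 |W(v_{j+1})-W(Tv_j)|\le C\eps_j(Y+\eps).
\end{equation}
With (c), this gives $W(T_tv_j)\le W(v_0)+C\eps$ for $\frac14\le t\le1$. Writing $s=tr_j$ and using \eqref{e:approx}, we obtain \eqref{e:Weiss}.

Now let $x$ be singular. By Corollary \ref{c:close}, if $r_0$ is small then Lemma \ref{l:neg} applies to every $v_j$, with a polynomial depending on $j$. The bounded sequence $N_j:=W(Tv_j)_-$ therefore satisfies
\[
 N_j\le W(v_{j+1})_-+C\eps_j(Y+\eps)\le(1-c_0)N_{j+1}+C\eps_j(Y+\eps).
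\]
Iterating and summing, we find $\sum_jN_j\le C\eps(Y+\eps)$.

By \eqref{e:H} and (c), $\frac t2\frac d{dt}\|T_tv_j-p\|^2\ge W(T_tv_j)\ge-N_j$ for $\frac14\le t\le1$. For these $t$ we thus have
\[
 \|T_tv_j-p\|^2\le\|v_j-p\|^2+CN_j.
\]
Moreover $\|v_{j+1}-p\|^2\le\|Tv_j-p\|^2+C\eps_jY$. Summing over $j$ gives $Y^2\le\|v_0-p\|^2+C\eps(Y+\eps)$, hence $Y\le\|v_0-p\|+C\eps$. Now \eqref{e:Monneau} follows from \eqref{e:approx}.
\end{proof}

\begin{cor}\label{c:unique}
Each $x\in\Sing(u)$ has a unique blow-up $p_x$. The map $x\mapsto p_x$ is continuous, and $\|u_{x,r}-p_x\|_{L^\infty(B_2)}\to0$ as $r\to0$, uniformly on $\Sing(u)\cap K$.
\end{cor}
\begin{proof}
Let $p\in\PP$ be a blow-up at $x_0\in\Sing(u)$ and let $\eta>0$. Choose a small $r$ with $\|u_{x_0,r}-p\|+C\sigma(r)<\eta$. The same inequality holds at all singular points $x$ near $x_0$. By \eqref{e:Monneau}, $\|u_{x,s}-p\|<\eta$ for these $x$ and all $s\le r$. This gives uniqueness and continuity. Uniform convergence follows from \eqref{e:sup} and the compactness of $\Sing(u)\cap K$.
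\end{proof}

\section{The two-point quasi-monotonicity formula}\label{s:two}

No Weiss formula is available for the difference of two solutions. We use instead that near the lower strata the coincidence set has small capacity. As a result, the term $b^2$ in \eqref{e:H} absorbs the negative terms after summation over the scales.

\subsection{Proof of the formula}
Let $a(z)$ be the distance in $L^2(B_1)$ from $z$ to the harmonic functions. We say that $z$ is \emph{$\tau$-harmonic} if it is harmonic in $B_1$ outside the closed $\tau$-neighbourhood of the union of two linear subspaces of dimension $n-2$.

\begin{lem}\label{l:cap}
For each $\eta>0$ there is $\tau>0$ such that $a(z)\le\eta\,b(z)$ for every $\tau$-harmonic $z\in H^1(B_1)$.
\end{lem}
\begin{proof}
Suppose not. Subtracting harmonic extensions, we find $\tau_i\to0$ and $\tau_i$-harmonic functions $g_i\in H^1_0(B_1)$ with $\|\nabla g_i\|_{L^2}=1$ and $\|g_i\|_{L^2}\ge\eta$. A subsequence converges weakly in $H^1_0$ and strongly in $L^2$ to some $g\ne0$, which is harmonic outside two subspaces of codimension $2$. These have zero capacity, so $g$ is harmonic in $B_1$. Hence $g=0$, a contradiction.
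\end{proof}

\begin{lem}\label{l:seq}
There are $\tau,C>0$, depending only on $n$, with the following property. Let $m\in\{1,2\}$ and write $z^t(y)=t^{-m}z(ty)$. Let $(z_j)_{j\ge0}$ be $\tau$-harmonic Lipschitz functions in $B_1$ which satisfy \eqref{e:sub} and form a bounded sequence in $L^2(B_1)$. Then
\[
 \sup_j\|z_j\|_{L^2(B_1)}\le C\Big(\|z_0\|_{L^2(B_1)}+\sum_{j\ge0}\|z_{j+1}-z_j^{1/4}\|_{L^2(B_1)}\Big).
\]
\end{lem}
\begin{proof}
\emph{Step 1: one scale.} Let $z$ be one of the $z_j$. Decompose it orthogonally in $L^2(B_1)$ as $z=P+h+g$. Here $P$ is a polynomial of degree less than $m$, $h$ is harmonic and $O(|y|^m)$, and $g$ is orthogonal to all harmonic functions. Then $a(z)=\|g\|_{L^2(B_1)}$, and we put $\ell(z):=\|P\|_{L^2(B_1)}$. Since $\|P^{1/4}\|_{L^2(B_1)}\ge4\ell(z)$,
\begin{equation}\label{e:low}
 \ell(z^{1/4})\ge4\ell(z)-Ca(z).
\end{equation}
For $d<m$ we have $\pi_dh^t=0$. So \eqref{e:H} gives, for $0<s<1$,
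\[
 \|z^s\|^2-\|z^{s/4}\|^2\ge2\int_{s/4}^s\Big(b(z^t)^2-m\|(P+g)^t\|^2\Big)\frac{dt}t.
\]
We multiply by $s^{n-1+2m}$ and integrate over $(0,1)$, using $\int_0^1s^{n-1+2m}\|w^s\|^2ds=\|w\|^2_{L^2(B_1)}$. By the definition of $b$ as a minimum, $b(z^t)\ge c\,b(z^{1/4})$ for $\frac14\le t\le\frac12$. We obtain
\begin{equation}\label{e:onestep}
 \|z^{1/4}\|_{L^2(B_1)}^2+c\,b(z^{1/4})^2\le\|z\|_{L^2(B_1)}^2+C\big(\ell(z)^2+a(z)^2\big).
\end{equation}

\emph{Step 2: summation.} Put
\[
 H_j:=\|z_j\|_{L^2(B_1)},\quad a_j:=a(z_j),\quad\ell_j:=\ell(z_j),\quad b_j:=b(z_j^{1/4}),\quad\delta_j:=\|z_{j+1}-z_j^{1/4}\|_{L^2(B_1)}.
\]
Let $Y:=\sup_jH_j<\infty$ and $\delta:=\sum_j\delta_j$. Caccioppoli's inequality gives $b_j\le CY$. Given $\eta>0$, we choose $\tau$ so that Lemma \ref{l:cap} applies to the $4\tau$-harmonic functions $z_j^{1/4}$. The functionals $a$ and $\ell$ are $1$-Lipschitz on $L^2(B_1)$, so with \eqref{e:low} we get
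\[
 a_0\le H_0,\qquad a_{j+1}\le\eta b_j+\delta_j,\qquad\ell_j\le\tfrac14\ell_{j+1}+Ca_j+\delta_j.
\]
As $\ell_j\le Y$, iterating the last inequality gives $\ell_j\le C\sum_{i\ge j}4^{j-i}(a_i+\delta_i)$. Hence $\ell_j^2\le C\sum_{i\ge j}4^{j-i}(a_i^2+\delta_i^2)$. Using $b_i\le CY$ for $i\ge J$, we deduce
\[
 \sum_{j<J}(\ell_j^2+a_j^2)\le C\Big(H_0^2+\eta^2\sum_{j<J}b_j^2+\eta^2Y^2+\delta^2\Big)\qquad\text{for all }J\ge1.
\]
By \eqref{e:onestep}, $H_{j+1}^2+cb_j^2\le H_j^2+C(\ell_j^2+a_j^2)+2\delta_jY$. Summing over $j<J$,
\[
 H_J^2+(c-C\eta^2)\sum_{j<J}b_j^2\le C\big(H_0^2+\eta^2Y^2+\delta^2+\delta Y\big).
\]
The constants $c$ and $C$ depend only on $n$. We fix $\eta$ small and take the supremum over $J$. This gives $Y\le C(H_0+\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
By Corollary \ref{c:unique}, the second largest eigenvalue of $D^2p_x$ has a positive lower bound on $E$. On $\Lambda_{v^{x,r}}$ we have $p_x\le\|v^{x,r}-p_x\|_{L^\infty(B_2)}$, and this bound tends to $0$ uniformly on $E$. So there is $\tau(r)$, tending to $0$ with $r$, such that for all $x\in E$
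\begin{equation}\label{e:tube}
 \Lambda_{v^{x,r}}\text{ lies within distance }\tau(r)\text{ of a linear subspace of dimension }n-2.
\end{equation}
Let $(v_j)$ and $(v_j')$ be the chains at $x$ and $x'$ starting from $r\le r_0$. We apply Lemma \ref{l:seq} to $z_j=v_j-v_j'$ with $m=2$, and to $z_j=\partial_ev_j$ with $m=1$. Both sequences are bounded, and they are $\tau$-harmonic by \eqref{e:tube} if $r_0$ is small. In both cases the sum of the errors is at most $C\sigma(r)$, by \eqref{e:chain} and \eqref{e:cacc}. With \eqref{e:approx}, this proves \eqref{e:two} and \eqref{e:der} for $s=r_j$, and then for all $s\le r$.
\end{proof}

\subsection{Dependence of the blow-up on the point}
The next proof uses a scaling argument of the type introduced by Simon \cite{Simon}.

\begin{prop}\label{p:lower}
Let $E\subset\Sing(u)\setminus S_{n-1}$ be compact. For distinct $x,x'\in E$ write $x'=x+d\,\LL(x)e$, with $d>0$ and $|e|=1$. Then
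\[
 \|p_x-p_{x'}\|+\|\partial_ep_x\|\le C\rho(d).
\]
If $\A\equiv I$ and $f\equiv1$, the right-hand side can be replaced by $Cd$.
\end{prop}
\begin{proof}
We may assume that $d$ is small. Put $\xi(r):=\|\partial_eu_{x,r}\|_{L^2(B_1)}\le C$. Since $|\LL(x)-\LL(x')|\le C\sigma(d)$, for $d\le r\le r_0$ and $y\in B_1$ we have
\begin{equation}\label{e:diff}
 u_{x',r}(y)-u_{x,r}(y)=\int_0^{d/r}\partial_eu_{x,r}(y+se)\,ds+O(\sigma(r)).
\end{equation}
We claim that
\[
 M:=\max_{d\le r\le r_0}\frac{\xi(r)}{\rho(d)(r/d)^\beta}
\]
is bounded independently of $x$ and $x'$. This implies $\xi(d)+\xi(2d)\le C\rho(d)$, and then $\|u_{x',d}-u_{x,d}\|_{L^2(B_1)}\le C\rho(d)$ by \eqref{e:diff}. The first statement then follows from Theorem \ref{t:two}, with $r=d$ and $s\to0$.

Suppose that $M_i\to\infty$ along a sequence of pairs $x_i,x_i'$, with corresponding $d_i$ and $e^i$. Let the maximum be attained at $r_i$, and let $\xi_i$ be the value of $\xi$ there. Since $\rho(d)(r/d)^\beta\ge\rho(r)$ for $r\ge d$, we have $\xi_i\ge M_i\rho(r_i)$. Hence $r_i\to0$ and $\sigma(r_i)=o(\xi_i)$. The functions $w_i:=\partial_{e^i}u_{x_i,r_i}/\xi_i$ satisfy
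\begin{equation}\label{e:wi}
 \|w_i\|_{L^2(B_1)}=1,\qquad\|w_i(t\,\cdot)\|_{L^2(B_1)}\le t^{1+\beta}\quad\text{for }d_i/r_i\le t\le r_0/r_i.
\end{equation}
Fix $R\ge1$. By \eqref{e:approx}, $R^{-1}w_i(R\,\cdot)$ differs from $\partial_{e^i}v^{x_i,Rr_i}/\xi_i$ by $o(1)$ in $L^2(B_1)$. The latter functions are bounded in $H^1_{\rm loc}(B_1)$ by \eqref{e:cacc}. By \eqref{e:tube} their limits are harmonic outside a subspace of codimension $2$, and hence in $B_1$. So, along a subsequence, $w_i$ converges in $L^2_{\rm loc}(\R^n)$ to an entire harmonic function $w$. By \eqref{e:wi} and Liouville's theorem, $w$ is affine and nonzero.

We may assume $e^i\to e$ and $d_i/r_i\to\mu\in[0,1]$. If $\mu=0$, then $w$ satisfies the bound in \eqref{e:wi} for all $t>0$, which is impossible. If $\mu>0$, then by \eqref{e:diff}
\[
 \frac{u_{x_i',r_i}-u_{x_i,r_i}}{\xi_i}\longrightarrow z:=\mu\,w\big(\cdot+\tfrac\mu2e\big)\qquad\text{in }L^2(B_1).
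\]
By \eqref{e:two}, $T_tz$ stays bounded in $L^2(B_1)$ as $t\to0$. This is also impossible, because $z$ is affine and nonzero. The claim is proved.

Now let $\A\equiv I$ and $f\equiv1$, so that $\sigma=0$. Since $u$ is locally Lipschitz, \eqref{e:two} used from the fixed radius $r_0$ gives
\[
 \|u_{x',r}-u_{x,r}\|_{L^2(B_1)}\le Cd\qquad\text{for all }r\le r_0.
\]
In particular $\|p_x-p_{x'}\|\le Cd$. For $2d\le r\le r_0/2$, \eqref{e:diff} and \eqref{e:cacc} give
\[
 \xi(r)\le\frac rd\|u_{x',r}-u_{x,r}\|_{L^2(B_1)}+\frac dr\|\nabla\partial_eu_{x,r}\|_{L^2(B_{3/2})}\le Cr+C\frac dr\,\xi(2r).
\]
So there is a constant $N$ such that $\frac{\xi(r)}r\le C+\frac12\frac{\xi(2r)}{2r}$ for $Nd\le r\le r_0/2$. By iteration $\xi(Nd)\le Cd$, and \eqref{e:der} yields $\|\partial_ep_x\|\le Cd$.
\end{proof}

\section{The blow-up method: Rates of convergence at singular points}\label{s:rate}

\subsection{The top stratum}
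The reduction to the thin obstacle problem, and the use of Monneau's formula with varying $p$ to exclude frequency $2$, are due to Figalli and Serra \cite{FiSe}. They carry over to our setting because \eqref{e:Monneau} bounds the norm, and not only its square, with error $C\sigma$.

\begin{prop}\label{p:top}
For $x\in S_{n-1}\cap K$ and $r\le r_0$ we have $X_x(r):=\|u_{x,r}-p_x\|_{L^\infty(B_2)}\le C\rho(r)$.
\end{prop}
\begin{proof}
As in Proposition \ref{p:regular}, it suffices to find $\theta$ and $M$ such that
\[
 X_x(\theta r)\le\tfrac12\theta^\beta X_x(r)+M\sigma(r)\qquad\text{for }x\in S_{n-1}\cap K,\ r\le1/M.
\]
Fix a small $\theta=\theta(n,\beta)$. Suppose that for each $M=i$ the inequality fails at some $x_i,r_i$, and put $X_i:=X_{x_i}(r_i)$. Since $X_x(\theta r)\le\theta^{-2}X_x(r)$, we have $X_i>0$ and $\sigma(r_i)=o(X_i)$. By Corollary \ref{c:unique}, $X_i\to0$. After rotations in $y$, $p_{x_i}=p:=\frac12y_n^2$. By \eqref{e:cacc}, a subsequence of $w_i:=(v^{x_i,r_i}-p)/X_i$ converges weakly in $H^1_{\rm loc}(B_2)$, and hence strongly in $L^2$ on spheres. The limit $w$ satisfies $|w|\le1$, and $w\ge0$ on $L:=\{y_n=0\}$.

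Let $\psi$ be smooth and positive on $L$, and let $0\le\varphi\in C_c^\infty(B_2)$. The function $-\Delta w_i\ge0$ is supported in $\Lambda_{v^{x_i,r_i}}$. On this set $w_i\le0$, and $\psi\ge0$ for large $i$. Thus $\int\nabla w_i\cdot\nabla(\varphi(\psi-w_i))\ge0$. By lower semicontinuity the same holds for $w$, and by density it holds for all $\psi\in H^1$ with $\psi\ge0$ on $L$. So $w$ solves the thin obstacle problem. By \eqref{e:Monneau}, $\|T_tw\|\le C$ for $t\le1$. Since $|w|$ is subharmonic, $w=O(|y|^2)$.

Let $q$ be given by Proposition \ref{p:thin}. As $q\ge0$ on $L$, we have $p+X_iq\ge-CX_i^2|y|^2$. So there are $P_i\in\PP$ with $P_i=p+X_iq+O(X_i^2)$. Letting $s\to0$ in \eqref{e:Monneau}, we get
\[
 \|p-P_i\|\le\|u_{x_i,tr_i}-P_i\|+C\sigma(r_i)\qquad\text{for }0<t\le1.
\]
Dividing by $X_i$ and letting $i\to\infty$ gives $\|q\|\le\|T_tw-q\|$. Letting $t\to0$, we find $q=0$. Hence $|w|\le C(n)|y|^3$, and \eqref{e:cacc} gives
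\[
 \limsup_i\frac{X_{x_i}(\theta r_i)}{X_i}\le C(n)\|T_{4\theta}w\|\le C(n)\,\theta.
\]
This is a contradiction if $C(n)\theta<\frac12\theta^\beta$.
\end{proof}

\subsection{The lower strata}
Let $1\le k\le n-2$. For small $X>0$ set
\[
 \kappa(X):=X^{\frac{n-k-2}2}\quad\text{if }k\le n-3,\qquad\kappa(X):=|\log X|^{-1}\quad\text{if }k=n-2.
\]
Up to constants, $\kappa(X)$ is the capacity of the $\sqrt X$-neighbourhood of a $k$-dimensional unit disc.

\begin{lem}\label{l:half}
There are $c_1,C_1,r_0>0$ with the following property. Let $x\in S_k\cap K$ and $r\le r_0$. Suppose that $0<X\le c_1$, $\|u_{x,r}-p_x\|\le X$ and $\sigma(r)\le c_1X$. Then
\[
 \|u_{x,s}-p_x\|\le X/2\qquad\text{for all }s\le r\exp(-C_1/\kappa(X)).
\]
\end{lem}
\begin{proof}
Write $p=p_x$ and $L=\{p=0\}$. We use a small parameter $t$, fixed at the end. The constants $C$ do not depend on $t$. We take $c_1\le t^4$ small, and $N:=\lceil M_t/\kappa(X)\rceil$ with $M_t$ large depending on $t$.

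\emph{Step 1: a scale with a small coincidence set.} By \eqref{e:Monneau} and \eqref{e:sup}, $\|u_{x,s}-p\|_{L^\infty(B_2)}\le CX$ for all $s\le r/4$. Let $(v_j)$ be the chain starting from $r/4$. We apply Lemma \ref{l:mass} to $T_\tau v_j$ and integrate against $d\tau/\tau$ over $[\frac14,1]$. By \eqref{e:chain}, for every $J$,
\[
 c\sum_{j<J}|\Lambda_{v_j}\cap B_{1/8}|\le\sum_{j<J}\int_{B_1}(v_j-Tv_j)\phi_p\le\int_{B_1}(v_0-v_J)\phi_p+C\sigma(r)\le CX.
\]
So for some $j<N$ the function $v:=T_{1/8}v_j$ satisfies $|\Lambda_v\cap B_1|\le CX/N$. With $r':=4^{-j}r/32$ we have $|v-u_{x,r'}|\le Ct^4X$ in $B_2$. Hence $|v-p|+|T_{t^2}v-p|\le CX$ in $B_2$.

\emph{Step 2: a quadratic approximation.} In $B_1$ write $v-p=h+G$, where $h$ is harmonic, $|h|\le CX$, and $G\ge0$ is the Green potential of $\chi_{\Lambda_v}$. Since $\|G\|_{L^1(B_1)}\le CX/N$, for large $M_t$ we have
\begin{equation}\label{e:G}
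 \|T_tG\|_{L^1(B_2)}+\|T_{t^2}G\|_{L^1(B_2)}\le tX.
\end{equation}
Expand $h=l+q+O(X|y|^3)$, with $l$ affine and $q$ a harmonic quadratic form, $|q|\le CX|y|^2$. The bound on $T_{t^2}v-p$ and \eqref{e:G} give $\|T_{t^2}l\|_{L^1(B_2)}\le CX$. Therefore $|T_tl|\le CtX$ in $B_2$. With $P:=p+q$, we conclude that
\begin{equation}\label{e:P}
 |T_tv-P-T_tG|\le CtX\qquad\text{in }B_2.
\end{equation}

\emph{Step 3: $P$ is almost nonnegative.} Let $e$ minimize $P$ on $\partial B_1$. Then $e$ is an eigenvector of $D^2P$, and $|P(e)|\le CX$. Let
\[
 Q:=\{e+y'+y'':\ y'\in L,\ |y'|\le t,\ y''\in L^\perp,\ |y''|\le t\sqrt X\}.
\]
From $P(e+y)=P(e)(1+2e\cdot y)+P(y)$ we get $P\le P(e)+CtX$ on $Q$. Integrating first in $y'$ and then in $y''$, we find $\fint_Q|y-y_0|^{2-n}dy\le C_t/\kappa(X)$ for every $y_0\in\R^n$. Consequently
\[
 \fint_QT_tG\le\frac{C_tX}{N\kappa(X)}\le tX
\]
if $M_t$ is large. We average \eqref{e:P} over $Q$ and use $v\ge0$. This gives $P(e)\ge-CtX$, so there is $P'\in\PP$ with $\|P'-P\|\le CtX$.

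By \eqref{e:G}, \eqref{e:P} and \eqref{e:cacc}, $\|T_tv-P'\|\le CtX$. Hence $\|u_{x,tr'}-P'\|\le CtX$. By \eqref{e:Monneau}, $\|u_{x,s}-P'\|\le CtX$ for all $s\le tr'$, and in the limit $\|p-P'\|\le CtX$. For small $t$ we obtain $\|u_{x,s}-p\|\le X/2$ for all $s\le tr'$. Since $j<N$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
(i) Let $r$ be so small that $\|u_{x,s}-p_x\|\le c_1$ for all $s\le\sqrt r$ and $x\in S_k\cap K$. Put $X_i:=2^{-i}c_1$, and let $J$ be the first index such that
\[
 \sigma(\sqrt r)>c_1X_J\qquad\text{or}\qquad\sum_{i\le J}\frac{C_1}{\kappa(X_i)}>\log\frac{\sqrt r}{4r}.
\]
Applying Lemma \ref{l:half} $J$ times, starting from $\sqrt r$, we get $\|u_{x,4r}-p_x\|\le X_J$. In the first case $X_J\le C\sigma(\sqrt r)$. In the second case we use that the sum is at most $CX_J^{-(n-k-2)/2}$ if $k\le n-3$, and at most $C|\log X_J|^2$ if $k=n-2$. This gives $X_J\le\gamma_{k,c}(r)$. We conclude by \eqref{e:sup}, after decreasing $c$ and $r_0$.

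(ii) Let $x=0$ and $w:=u-p_0$. By \cite[Lemma 2.6 and Proposition 2.10(a)]{FiSe}, at a point of $S_k$ with $0\le k\le n-2$ one of the following holds.
\begin{itemize}
\item[(G)] The function $r\mapsto\|T_rw\|/r$ is nondecreasing.
\item[(A)] Every sequence $r_i\to0$ has a subsequence along which $T_{r_i}w/\|T_{r_i}w\|$ converges weakly in $H^1(B_1)$ to a nonzero harmonic quadratic form.
\end{itemize}
In case (G), $\|T_rw\|=O(r)$. In case (A), put $Y(r):=\|\pi_2T_rw\|$. By compactness of traces, $Y(r)/\|T_{4r}w\|\to1$. So for small $r$ we have $Y>0$, and $|T_rw|\le CY$ in $B_2$ by \eqref{e:cacc}. The set $\Lambda:=\Lambda_{T_ru}\cap\overline B_1$ then lies within distance $C\sqrt Y$ of $\{p_0=0\}$, so its capacity in $B_2$ is at most $C\kappa(Y)$. Since $-\Delta T_rw\ge\chi_\Lambda$, the Green potential of $\chi_\Lambda$ in $B_2$ is at most $CY$. Hence $|\Lambda|\le CY\kappa(Y)$. Now \eqref{e:green} with $d=2$ gives
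\[
 r|Y'(r)|\le CY(r)\,\kappa(Y(r)).
\]
Integrating, we get $Y^{-(n-k-2)/2}\le C|\log r|$ if $k\le n-3$, and $|\log Y|^2\le C|\log r|$ if $k=n-2$. This is the lower bound.

It remains to show that (A) occurs; compare the examples in \cite[Appendix]{FiSe}. Adding dummy variables, we may assume $k=1$ and $n\ge3$. Write $y=(y',y_n)$ and set
\[
 P:=\frac{|y'|^2}{2(n-1)},\qquad q:=\frac{|y'|^2}{n-1}-y_n^2,\qquad g_s:=(1-|s|)q+s\quad(-1\le s\le1).
\]
For small $\eps>0$, let $u^s$ be the model solution in $B_1$ with boundary values $(P+\eps g_s)_+$. It depends continuously on $s$, and $u^{-1}\le P$, $u^1=P+\eps$. Let $s_\eps<1$ be the largest $s$ with $u^s(0)=0$, and put $U_\eps:=u^{s_\eps}$. Nondegeneracy of $u^s$ for $s>s_\eps$ shows that $0\in\Gamma_{U_\eps}$. The origin is singular because $U_\eps$ is even. Let $P_\eps$ be the blow-up there.

The function $w_\eps:=(U_\eps-P)/\eps$ satisfies $|w_\eps|\le1$. In $\{P>\eps\}$ it is harmonic, and it equals $g_{s_\eps}$ on $\partial B_1\cap\{P>\eps\}$. By the maximum principle,
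\[
 |w_\eps-g_{s_\eps}|\le\frac C{|\log\eps|}\log\frac2{|(y_1,y_2)|}.
\]
So along a sequence $\eps\to0$, $w_\eps$ converges to some $g_s$ in $L^2(\partial B_t)$ for each $t\le1$. Monneau's formula for model solutions \cite{Mon03} gives $\|T_tw_\eps\|\le\|w_\eps\|$. Hence $\|T_tg_s\|$ is bounded, so $s=0$ and $w_\eps\to q$. It also gives $\|P_\eps-P\|\le C\eps$. We may thus assume $(P_\eps-P)/\eps\to q'$, and $\dim\{P_\eps=0\}\le1$. Note that $q'\ne q$, since $q'(e_n)\ge0>q(e_n)$.

If (G) held along a subsequence, we would have $\|T_{1/2}(U_\eps-P_\eps)\|\le\frac12\|U_\eps-P_\eps\|$. In the limit $\|q-q'\|\le\frac12\|q-q'\|$, which is false. So (A) holds for small $\eps$ in the sequence. Finally, $P_\eps$ is not positive definite. Otherwise $0$ would be an isolated zero of $U_\eps$, and $U_\eps-P_\eps$ would be harmonic and $O(|y|^3)$ near $0$, which excludes (A). Thus $0\in S_1$.
\end{proof}

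\section{Regularity of the free boundary}\label{s:reg}

We use Whitney's extension theorem \cite[Chapter VI]{Stein} in the following form. Let $E\subset\R^n$ be compact, and let $\BB_x:\R^n\to\R^l$, $x\in E$, be linear maps such that
\begin{equation}\label{e:whitney}
 |\BB_x-\BB_{x'}|+\frac{|\BB_x(x'-x)|}{|x'-x|}\le C\rho(|x'-x|)\qquad\text{for all }x\ne x'\text{ in }E.
\end{equation}
Then there is $F\in C^{1,\rho}(\R^n;\R^l)$ with $F(x)=0$ and $DF(x)=\BB_x$ on $E$. By the implicit function theorem, near $x_0\in E$ the set $E$ is contained in a $C^{1,\rho}$ manifold of dimension $\dim\ker\BB_{x_0}$. The same holds for $\rho(r)=r$.

\begin{proof}[Proof of Theorem \ref{t:main}]
Uniqueness of blow-ups and openness of $\Reg(u)$ were proved in Proposition \ref{p:regular} and Corollary \ref{c:unique}.

(i) Let $x_0\in\Reg(u)$ and $E:=\Gamma_u\cap\overline B_\delta(x_0)$, with $\delta$ small. Put $\varsigma_x:=\LL(x)^{-1}\nu_x$. By Proposition \ref{p:regular},
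\[
 \big|u(y)-\tfrac12(\varsigma_x\cdot(y-x))_+^2\big|\le C|y-x|^2\rho(|y-x|)\qquad\text{for }x\in E\text{ and }y\text{ near }x_0.
\]
Let $x,x'\in E$ and $d:=|x-x'|$. On the ball $B:=B_d(x+2d\varsigma_x/|\varsigma_x|)$ we have $\varsigma_x\cdot(y-x)\ge cd$. Comparing the expansions at $x$ and $x'$ and taking square roots, we find
\[
 |\varsigma_x\cdot(y-x)-\varsigma_{x'}\cdot(y-x')|\le Cd\rho(d)\qquad\text{on }B.
\]
This gives \eqref{e:whitney} for $\BB_xy:=\varsigma_x\cdot y$. So, in a small cylinder around $x_0$, $\Gamma_u$ is contained in a $C^{1,\rho}$ graph over $\varsigma_{x_0}^\perp$.

On each side of the graph, $u$ is either positive or identically zero. It is positive on the side to which $\varsigma_{x_0}$ points. If it were positive on the other side too, the blow-up at $x_0$ would have Laplacian $1$ in both half-spaces. So $u$ vanishes there, and $\Gamma_u$ coincides with the graph.

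(ii) For $x\in\Sing(u)$ put $\BB_x:=\LL(x)^{-1}D^2p_x\,\LL(x)^{-1}$. By the continuity of $x\mapsto p_x$, the stratum $S_{n-1}$ is relatively closed in $\Omega$.

If $k\le n-2$, the compact set $E:=\Sing(u)\cap\overline B_\delta(x_0)$ does not meet $S_{n-1}$ for small $\delta$. In the notation of Proposition \ref{p:lower}, $\BB_x(x'-x)=d\,\LL(x)^{-1}D^2p_x\,e$. So that proposition and \eqref{e:coef} give \eqref{e:whitney}.

If $k=n-1$, take $E:=S_{n-1}\cap\overline B_\delta(x_0)$, and let $x,x'\in E$ and $d:=|x-x'|$. By Proposition \ref{p:top}, the polynomials $\frac12\langle\BB_x(y-x),y-x\rangle$ and $\frac12\langle\BB_{x'}(y-x'),y-x'\rangle$ both differ from $u$ by at most $Cd^2\rho(d)$ on $B_d(x')$. Comparing their first and second derivatives at $x'$ gives \eqref{e:whitney}.

(iii) For $k\le n-2$, the last statement of Proposition \ref{p:lower} gives \eqref{e:whitney} with $\rho(r)=r$, and with it the Lipschitz continuity of $x\mapsto p_x$. For $k=n-1$, the known bound $\|u_{x,r}-p_x\|\le Cr$ follows from \cite[Lemma 2.6 and Proposition 2.10(b)]{FiSe} and \cite{FrSa}, and we argue as in (ii).
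\end{proof}

We finish with the counterexamples. As in Blank's example \cite{Bl}, the free boundary spirals. Here the spiral comes from a volume-preserving change of variables.

\begin{prop}\label{p:twist}
Let $\omega_0\not\equiv0$ be a bounded concave modulus of continuity, let $f\equiv1$ and let $1\le k\le n-1$. There are a matrix field $\A$ satisfying $(H1)$ and $|\A(x)-\A(x')|\le C\omega_0(|x-x'|)$, and a minimizer $u$ in $B_1$ with $0\in\Gamma_u$, with the following properties. All blow-ups of $u$ are elements of $\PP$ with $k$-dimensional zero set, and:
\begin{itemize}
\item[(i)] If $\int_0^1\omega_0(t)\frac{dt}t=\infty$, the blow-up at $0$ is not unique, and no $k$-dimensional $C^1$ manifold contains $\Gamma_u$ near $0$.
\item[(ii)] If the integral is finite and $\Gamma_u$ lies near $0$ in a $k$-dimensional $C^{1,\rho_0}$ manifold, for some modulus $\rho_0$, then $\rho_0(r)\ge c\int_0^r\omega_0(t)\frac{dt}t$ for small $r$.
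\end{itemize}
For $k=n-1$, \textup{(i)} and \textup{(ii)} also hold for a minimizer all of whose blow-ups are half-space solutions.
\end{prop}
\begin{proof}
Let $R(\alpha)=e^{\alpha J}$ be the rotation by the angle $\alpha$ in the $(x_1,x_2)$-plane. Let $\vartheta'(r)=\omega_0(r)/r$, with $\vartheta(0^+)=0$ in case (ii), and put $\Phi(x):=R(\vartheta(|x|))x$. Then
\[
 D\Phi=R(\vartheta(|x|))(I+N),\qquad N(x):=\omega_0(|x|)\,\frac{Jx\otimes x}{|x|^2},\qquad N^2=0.
\]
So $\Phi$ is bi-Lipschitz and preserves volume. The field $\A:=(I-N)(I-N)^T$ satisfies $(H1)$, and it has modulus of continuity $C\omega_0$ by concavity. By a change of variables, $u:=v\circ\Phi$ minimizes $\mathcal E$ whenever $v$ is a model solution.

Let $L:=\operatorname{span}(e_2,\dots,e_{k+1})$. Take $v\in\PP$ with zero set $L$; for the last statement take $v=h_{e_1}$. Then $\Gamma_u=\Phi^{-1}(L)\cap B_1$. Away from $0$ the map $\Phi$ is a $C^1$ diffeomorphism, so the blow-ups have the stated type. The blow-ups at $0$ are the functions $v\circ R(\alpha)$, where $\alpha$ runs over the limit points of $\vartheta(r)$ modulo $2\pi$ as $r\to0$.

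In case (i) every $\alpha$ occurs. The tangent space at $0$ of a $C^1$ manifold containing $\Gamma_u$ would contain all the spaces $R(\alpha)L$, and these span a space of dimension $k+1$. In case (ii) the tangent space must be $L$. The point $rR(-\vartheta(r))e_2\in\Gamma_u$ has distance $r\sin\vartheta(r)$ from $L$, and this distance is at most $Cr\rho_0(r)$.
\end{proof}

\begin{oss}\label{r:sob}
Taking $\omega_0(r)=r^\alpha$ near $0$ shows that the class $C^{1,\alpha}$ in Theorem \ref{t:main} is optimal. Taking $\omega_0(r)=|\log r|^{-a}$, $a>1$, shows the same for the corresponding modulus $\rho(r)\approx|\log r|^{1-a}$.

For $\omega_0(r)=1/|\log r|$ we are in case (i), and $|D^j(\A-I)|\le C_j|x|^{-j}/|\log|x||$ near $0$ for all $j\ge0$. Hence, near $0$, $\nabla\A\in L^{n,q}$ for every $q>1$. Moreover, $\A-I$ is a sum of smooth bumps at the scales $2^{-i}$, with amplitudes $O(1/i)$. These amplitudes are $p$-summable for $p>1$, so $\A\in W^{n/p,p}$ near $0$ for every $1<p<\infty$.
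\end{oss}

\end{document}
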